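# Generalized Fisher information matrix in spatially correlated nonextensive systems with unknown nonlinear responses

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the generalized Fisher information matrix of the spatially correlated $N$-unit $q$-Gaussian to units with unknown increasing response functions. The matrix is then infinite, and the known $3\times3$ matrix for the mean, variance and correlation $s$ is its leading block. Let $h_{ss}$ and $h^*_{ss}$ be the Cramér–Rao bounds on $s$ for linear and for unknown responses. We prove that

1. for $q<1$ the infinite matrix is tridiagonal in a Gegenbauer basis, and explicit convergent continued fractions give the bounds on all three parameters;
2. for $q<1$, $h^*_{ss}<h_{ss}/q$, and the factor $1/q$ is reached as $N\to\infty$ at every fixed $s>0$;
3. for $q>1$ (Student's distribution), $h^*_{ss}<3Nh_{ss}/(N+2)$, and this constant is the best possible.

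For $q>1$ we also give explicit two-sided bounds at every $s$ and an exact series for $s\to1$. Unknown responses cost no accuracy in $s$ only if $q=1$ or $s=0$.

## I. Introduction

The Fisher information limits how accurately a signal can be decoded from a population of noisy units. Hasegawa [1] calculated the generalized Fisher information (GFI) matrix of the equally correlated $q$-Gaussian for its mean $\mu_q$, variance $\sigma_q^2$ and correlation $s$. The element of the inverse matrix that governs the decoding of $s$ was found to be

$$h_{ss}=\frac{2(1-s)^2[1+(N-1)s]^2}{N(N-1)},\tag{1}$$

which does not depend on the entropic index $q$.

The $q$-Gaussian is elliptical. The Fisher matrix of elliptical families is known for arbitrary parametrizations of the mean and covariance [2,3], and also when the radial profile is unknown [4,5]. In these works the observed vector is an affine image of a spherical one. A neuron or a sensor, however, passes its input through its own nonlinear response, which the decoder seldom knows.

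With unknown increasing responses, the problem becomes a semiparametric copula model. Its information bound is characterized by coupled Sturm–Liouville equations [6,7]. Klaassen and Wellner [7] solved them for the bivariate Gaussian. Hoff, Niu and Wellner [8] and Segers, van den Akker and Werker [9] treated general Gaussian correlation models. Their results show that Eq. (1) survives unknown responses at $q=1$. For other copulas, efficient sieve estimators exist under regularity conditions [10]. We know of no explicit evaluation of the bound, and no sharp comparison with the parametric bound, for a non-Gaussian elliptical copula.

The aim of this paper is to supply both for the $q$-Gaussian. Section II defines the model, and Sec. III gives the GFI of an arbitrary deformation. Section IV presents the inverse matrix and its dependence on $s$, $N$ and $q$. Arbitrary correlation matrices are discussed in Sec. V, and Sec. VI concludes. The longer proofs are in the Appendix.

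## II. Probability distribution function

### A. The $q$-Gaussian

Let $N\ge2$, $0<q<1+2/N$ and $q\ne1$. We put

$$\epsilon=q-1,\qquad n=\frac2\epsilon-N,\qquad \nu_q=\frac{n\epsilon}{2},\qquad c=\epsilon(n+3).$$

Then $n>0$ for $q>1$ and $n<-N-2$ for $q<1$, while $\nu_q$ and $c$ are always positive. The standardized $q$-Gaussian is

$$p(\mathbf x)\propto\left[1+\frac{\mathbf x^T\mathsf C\mathbf x}{n}\right]_+^{-(n+N)/2},\qquad \mathsf C=\mathsf R^{-1},\tag{2}$$

where $\mathsf R$ is a correlation matrix. Averages over $p$ and over the normalized escort distribution $p_q\propto p^q$ are written $E$ and $E_q$. We have $E_q[\mathbf x\mathbf x^T]=\mathsf R$.

Unless stated otherwise, $R_{ij}=s$ for $i\ne j$, with $-1/(N-1)<s<1$. With

$$v_1=1+(N-1)s,\qquad v=(1-s)v_1,$$

the elements of $\mathsf C$ are $C_{ij}=-s/v$ and $C_{ii}=1+(N-1)s^2/v$.

Let $w(x)=(1+x^2/n)^{-1}$. The one-unit marginals of $p$ and $p_q$ are $f\propto w^{(n+1)/2}$ and $e\propto w^{(n+3)/2}$. They are supported on the real line for $q>1$ and on $|x|<\sqrt{-n}$ for $q<1$. They satisfy

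$$f=\frac{n}{n+1}\,\frac ew,\qquad f'=-xe,\qquad f''=[n+2-(n+3)w]\,e.\tag{3}$$

We write $\langle\phi,\psi\rangle=\int\phi\psi\,e\,dx$. In particular, $E[\phi']=\langle x,\phi\rangle$.

### B. Unknown responses

The decoder observes $y_i=T_i(x_i)$, where the $T_i$ are unknown increasing functions. We define the mean and scale through their linear parts:

$$\mu_q=\frac1N\sum_i\frac{\langle T_i,w\rangle}{\langle1,w\rangle},\qquad \sigma_q=\frac1N\sum_i\frac{\langle T_i,wx\rangle}{\langle x,wx\rangle}.\tag{4}$$

The model of Ref. [1] is $T_i=\mu_q+\sigma_qx$.

The GFI is $q$ times the ordinary Fisher information. Hence a GFI matrix $\mathsf G$ gives the covariance bound $q\mathsf G^{-1}/M$ for $M$ independent trials.

We perturb the linear responses in finitely many smooth, compactly supported directions and take the resulting inverse GFI matrix for $(\mu_q,\sigma_q^2,s)$. Its supremum over all such finite sets of directions is denoted by $\mathsf H^*=(h^*_{\theta\theta'})$. Thus $q\mathsf H^*$ is the semiparametric information bound [6]. The element $h^*_{ss}$ is the same for nonlinear true responses, because applying fixed maps $T_i^{-1}$ to the data changes no information about $s$.

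## III. Information of a deformation

The deformation $\mathbf x\to\mathbf x+t\mathbf V(\mathbf x)$ has score $S_V=-\nabla\cdot(p\mathbf V)/p$ and GFI $g(\mathbf V)=qE[S_V^2]$. We use the same letter for a quadratic form and its bilinear form. Appendix 1 shows that, for any $\mathsf R$,

$$g(\mathbf V)=E\big[\operatorname{tr}\{(\nabla\mathbf V)^2\}-\epsilon(\nabla\cdot\mathbf V)^2-2\epsilon\,\mathbf V\cdot\nabla(\nabla\cdot\mathbf V)\big]+E_q[\mathbf V^T\mathsf C\mathbf V].\tag{5}$$

A change of responses corresponds to $V_i=\phi_i(x_i)$, for which

$$\begin{aligned}g(\boldsymbol\phi)={}&\sum_i\Big\{qE[\phi_i'^2]+[C_{ii}-\epsilon(n+2)]\langle\phi_i,\phi_i\rangle+c\langle\phi_i,w\phi_i\rangle\Big\}\\&+\sum_{i\ne j}\Big\{C_{ij}E_q[\phi_i(x_i)\phi_j(x_j)]-\epsilon E[\phi_i'(x_i)\phi_j'(x_j)]\Big\}.\end{aligned}\tag{6}$$

A change of a parameter $\theta$ in $\mathsf R$ corresponds to $\mathbf V_\theta=\frac12\dot{\mathsf R}\mathsf C\mathbf x$, where $\dot{\mathsf R}=d\mathsf R/d\theta$. For this field,

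$$g(\mathbf V_\theta)=\tfrac12\operatorname{tr}\{(\dot{\mathsf R}\mathsf C)^2\}-\tfrac\epsilon4(\operatorname{tr}\dot{\mathsf R}\mathsf C)^2,\tag{7}$$

$$g(\mathbf V_\theta,\boldsymbol\phi)=\sum_id_i\langle x,\phi_i\rangle,\qquad d_i=(\dot{\mathsf R}\mathsf C)_{ii}-\tfrac\epsilon2\operatorname{tr}\dot{\mathsf R}\mathsf C.\tag{8}$$

For equal correlations, $d_i=d=-\nu_q(N-1)s/v$. Directions with $\sum_i\phi_i=0$ are then orthogonal to every permutation-invariant field, so they drop out. We may therefore take $\phi_i=\phi$, and Eq. (6) becomes $g=NQ(\phi)$ with

$$\begin{aligned}Q(\phi)={}&q\big(E[\phi'^2]-\langle\phi,\phi\rangle\big)+(N-1)\epsilon\big(\langle\phi,\phi\rangle-E[\phi'(x_1)\phi'(x_2)]\big)\\&+\frac{(N-1)s}{v}\big(s\langle\phi,\phi\rangle-E_q[\phi(x_1)\phi(x_2)]\big)+c\langle\phi,w\phi\rangle.\end{aligned}\tag{9}$$

In particular, $Q(1)=1/v_1$, $Q(x,\phi)=c\langle x,w\phi\rangle$ and $Q(x)=2\nu_q$. The three fields $\phi=1/\sigma_q$, $\phi=x/2\sigma_q^2$ and $\mathbf V_s$ reproduce the matrix of Ref. [1].

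The remaining directions leave Eq. (4) unchanged, so they obey $\langle\phi,w\rangle=\langle\phi,wx\rangle=0$. None of them couples to $\sigma_q^2$. By parity, even ones couple only to $\mu_q$ and odd ones only to $s$. The latter coupling is $NdX(\phi)/n$, where

$$X(\phi)=n\langle\phi,x\rangle-(n+3)\langle\phi,wx\rangle=E[x\phi''].\tag{10}$$

Eliminating these directions replaces $g_{\mu_q\mu_q}$ by $NZ_0/\sigma_q^2$ and lowers $g_{ss}$ by $\delta/h_{ss}$, where

$$Z_0=\inf_{\langle\phi-1,w\rangle=0}Q(\phi),\qquad \delta=\frac{\epsilon^2(N-1)s^2}{2}\,\sup_{\phi\ \mathrm{odd}}\frac{X(\phi)^2}{Q(\phi)}.\tag{11}$$

The supremum needs no constraint, since $X(x)=0$ and $x$ is $Q$-orthogonal to the constrained directions.

## IV. Generalized Fisher information

Inverting the reduced matrix gives

$$\mathsf H^*=\begin{pmatrix}\dfrac{\sigma_q^2}{NZ_0}&0&0\\[2mm]0&\dfrac{2\sigma_q^4}{N}\left[\dfrac1{\nu_q}+\dfrac{(N-1)s^2}{1-\delta}\right]&\dfrac{2\sigma_q^2sv}{N(1-\delta)}\\[3mm]0&\dfrac{2\sigma_q^2sv}{N(1-\delta)}&\dfrac{h_{ss}}{1-\delta}\end{pmatrix}.\tag{12}$$

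The inverse matrix of Ref. [1] results from setting $Z_0=1/v_1$ and $\delta=0$. We now evaluate Eq. (11).

**The case $q<1$.** Let $\rho_k$ be the Gegenbauer polynomial of degree $k$ and index $-(n+2)/2$, normalized by $\rho_k(1)=1$. Define

$$\lambda_k=\frac{k(n+2-k)}{n+1},\qquad \omega_k=\frac{(n+2-2k)(n+4-2k)}{(n+3-k)(n+4-k)},$$

$$\tau_k=\frac{(k+1)(k+2)(n-2-2k)}{(n+2-2k)(n+1-k)(n+2-k)},$$

$$F_k=q(\lambda_k-1)+(N-1)\left\{\frac{s[s-\rho_k(s)]}{v}+\epsilon[1-\rho_k'(s)]\right\},\tag{13}$$

and $a_k=F_k+c\,\omega_k+\tau_{k-2}F_{k-2}$, with the last term absent for $k<2$. Appendix 2 proves that

$$Z_k=a_k-\cfrac{\tau_kF_k^2}{a_{k+2}-\cfrac{\tau_{k+2}F_{k+2}^2}{a_{k+4}-\cdots}}\tag{14}$$

converges monotonically from above to a positive limit. For $k=0$ it is the $Z_0$ of Eq. (11), and

$$\delta=\frac{3\epsilon^2(N-1)(n-4)\,s^2}{(n+1)\,Z_3}.\tag{15}$$

Equations (12)–(15) are the exact solution for all $N$, all $s$ and all $0<q<1$. Truncating the fractions at degree $K$ gives the exact bounds for polynomial distortions of degree at most $K$.

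**The case $q>1$.** Define

$$\gamma_l=q+(N-1)\left[\frac{1-s^{2l}}{2l}\left(\frac{s^2}{v}+\epsilon\right)-\epsilon s^{2l}\right],\qquad l=1,2,\dots,\tag{16}$$

and put $\Gamma_-=\inf_l\gamma_l$ and $\Gamma_+=\sup_l\gamma_l$. With $(a)_j$ the rising factorial, let

$$\Delta(\Gamma)=\frac{\epsilon^2(N-1)n}{2}\sum_{j=1}^\infty\frac{j!\,(\frac32)_j}{(\frac{n+2}2)_j(\frac{n+3}2)_j}\cdot\frac{n+3+4j}{c+2\Gamma j(2j+n+3)/(n+1)}.\tag{17}$$

Appendix 3 proves that $\Gamma_->0$ and

$$s^2\Delta(\Gamma_+)\le\delta\le s^2\Delta(\Gamma_-),\tag{18}$$

$$\lim_{s\to1}\delta=\Delta(\Gamma_1),\qquad \Gamma_1=q+(N-1)\left(\frac1N-\epsilon\right)=\frac{3N+(2N-1)n}{N(n+N)}.\tag{19}$$

No moment assumption is needed: these formulas hold for every $n>0$.

**The $s$ dependence**

The functional $X$ is not zero, so Eq. (11) gives $\delta>0$ whenever $s\ne0$ and $q\ne1$. The linear model is therefore least favourable for $s$ only in the uncorrelated case and in the Gaussian case of Refs. [7–9].

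By Eq. (22) below, $1/(1-\delta)$ is bounded in $s$. Hence $h^*_{ss}$ still vanishes as $s\to1$ and as $s\to-1/(N-1)$. This conclusion of Ref. [1] thus holds for arbitrary unknown responses.

**The $N$ dependence**

For $q<1$ we have

$$\frac{3\epsilon^2(N-1)s^2\,(n-4)/(n-2)}{2q+(N-1)\left[\frac{s^2(1+s)}{v_1}+\epsilon(1-3s^2)\right]+\frac{c(n-4)}n}\ \le\ \delta\ \le\ 1-q\,\frac{n-4}{n-2}.\tag{20}$$

The left side is Eq. (15) with $Z_3$ replaced by $a_3$. The right side is proved in Appendix 2.

At fixed $q<1$ and $0<s<1$, the denominator on the left is $-3\epsilon Ns^2+O(1)$. Both sides are therefore $1-q+O(1/N)$, and as $N\to\infty$,

$$h^*_{ss}\to\frac{2s^2(1-s)^2}{q},\qquad h^*_{\sigma_q^2\sigma_q^2}\to\frac{2\sigma_q^4s^2}{q}.\tag{21}$$

These exceed the saturation values of Ref. [1] by the factor $1/q$, which is unbounded as $q\to0$. The variance bound $qh^*_{ss}/M$ then takes its Gaussian value. In a large population, the whole advantage of $q<1$ for decoding $s$ rests on knowing the responses.

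For $q>1$ the behaviour is different. Appendix 3 gives $\delta\le6s^2/[N(1-s^2)]$, so a large population loses little unless $s$ is close to 1.

**The $q$ dependence**

Unlike $h_{ss}$, the bound $h^*_{ss}$ depends on $q$. For all admissible $N$ and $s$,

$$1\le\frac{h^*_{ss}}{h_{ss}}<\begin{cases}1/q,&0<q<1,\\[1mm]3N/(N+2),&1<q<1+2/N.\end{cases}\tag{22}$$

The first line follows from Eq. (20), and Eq. (21) shows that it is sharp for each $q$. The second line is proved in Appendix 3. It is sharp for each $N$, being approached when $s\to1$ and then $q\to1+2/N$.

For Student's distribution, ignorance of the responses thus raises the bound by a factor less than $3/2$ for two units, and less than 3 for any number of units.

## V. Discussion

For $q<1$ the exact solution extends to any smooth family $\mathsf R(\theta)$ of correlation matrices. Replace $F_k$ by the $N\times N$ matrix

$$(\mathsf F_k)_{ii}=q\lambda_k+C_{ii}-\epsilon(n+2),\qquad (\mathsf F_k)_{ij}=C_{ij}\rho_k(R_{ij})-\epsilon\rho_k'(R_{ij}),\tag{23}$$

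and Eq. (14) by

$$\mathsf Z_k=\mathsf F_k+c\,\omega_k\mathsf I+\tau_{k-2}\mathsf F_{k-2}-\tau_k\mathsf F_k\mathsf Z_{k+2}^{-1}\mathsf F_k,$$

understood as the limit of its truncations. The GFI for $\theta$ with all responses unknown is then (Appendix 2)

$$g^*=g(\mathbf V_\theta)-\begin{pmatrix}\mathbf d\\\sqrt{\tau_1}\,\mathbf d\end{pmatrix}^{T}\begin{pmatrix}\mathsf F_1+2\nu_q\mathsf I&\sqrt{\tau_1}\,\mathsf F_1\\\sqrt{\tau_1}\,\mathsf F_1&\mathsf Z_3\end{pmatrix}^{-1}\begin{pmatrix}\mathbf d\\\sqrt{\tau_1}\,\mathbf d\end{pmatrix}.\tag{24}$$

At $q=1$, where $\tau_1=0$, the subtracted term reduces to $\mathbf d^T(\mathsf I+\mathsf C\circ\mathsf R)^{-1}\mathbf d$, with $\circ$ the elementwise product. This is the Gaussian result of Refs. [8,9].

Three limitations should be noted.

- For $q>1$, polynomials of high degree have infinite information and Eq. (14) does not apply. At intermediate $s$ we have the enclosure (18) rather than an exact value, and we have not evaluated $Z_0$.
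- The index $q$ is assumed known.
- Our results concern information bounds. We do not construct an estimator that attains them, nor verify the conditions of Ref. [10] for this model.

## VI. Conclusion

We have obtained the GFI of the correlated $q$-Gaussian for arbitrary changes of the unit responses. It follows that

(i) for $q<1$ the bounds on $\mu_q$, $\sigma_q^2$ and $s$ are given exactly by two continued fractions;

(ii) for $q<1$ unknown responses raise the bound on $s$ by less than $1/q$, and by that full factor as $N\to\infty$ at fixed $s>0$;

(iii) for $q>1$ the sharp factor is $3N/(N+2)$, and the loss at strong correlation is the series (17);

(iv) the independence of $q$ in Eq. (1) is a property of linear responses, whereas the high accuracy at extreme correlations is not.

## Appendix: Calculations of the generalized Fisher information

### 1. The deformation formula

Differentiating Eq. (2) gives

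$$\nabla p=-\mathsf C\mathbf x\,p_q,\qquad q\,\frac{\partial_ip\,\partial_jp}{p}=\partial_i\partial_jp+C_{ij}\,p_q.$$

We expand $S_V^2$, insert the second identity and integrate by parts. With summation over repeated indices,

$$g(\mathbf V)=qE[(\nabla\cdot\mathbf V)^2]-2qE[\nabla\cdot(\mathbf V\,\nabla\cdot\mathbf V)]+E[\partial_i\partial_j(V_iV_j)]+E_q[\mathbf V^T\mathsf C\mathbf V].$$

Expanding the derivatives yields Eq. (5).

No boundary terms arise when $\mathbf V$ is an affine field plus smooth compactly supported $\phi_i(x_i)$. For $q>1$ they decay as $|\mathbf x|^{-n}$. For $q<1$, $p$ vanishes at the edge of its support with exponent $1/(1-q)>1$.

Equation (6) follows from $2\phi\phi''=(\phi^2)''-2\phi'^2$ and Eq. (3). For a linear field $\mathsf A\mathbf x$, polarizing Eq. (5) gives

$$g(\mathsf A\mathbf x,\boldsymbol\phi)=\sum_i\Big\{[A_{ii}+(\mathsf{CAR})_{ii}-\epsilon\operatorname{tr}\mathsf A]\,E[\phi_i']-\epsilon(\mathsf{AR})_{ii}E[x\phi_i'']\Big\}.$$

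Here we used that $x_j$ has conditional mean $R_{ji}x_i$ under both $p$ and $p_q$. For $\mathsf A=\frac12\dot{\mathsf R}\mathsf C$ the diagonal of $\mathsf{AR}$ vanishes, which gives Eq. (8). Equation (7) is Eq. (5) for this field.

The form (6) is continuous on the space $\mathcal H$ of functions with finite norm

$$\|\phi\|^2=E[\phi'^2]+\langle\phi,(1+w)\phi\rangle.$$

Smooth compactly supported functions are dense in $\mathcal H$. Indeed, the usual cutoffs $\chi$, at infinity or at the endpoints, obey $\chi'^2f\le\text{const}\,(1+w)e$. The extrema in Eq. (11) may therefore be taken over $\mathcal H$. For $q<1$ polynomials are also dense, by Weierstrass approximation in $C^1$.

### 2. The case $q<1$

*Positivity.* The conditional mean of the score given $x_i$ is $-(f\phi_i)'/f$. Jensen's inequality and an integration by parts give

$$g(\boldsymbol\phi)\ge q\big\{E[\phi_i'^2]+\langle\phi_i,(2w-1)\phi_i\rangle\big\}$$

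for each $i$. Since $w\ge1$, the form $g$ is uniformly positive on $\mathcal H^N$.

*Polynomials.* Let $P_k$ and $W_k$ be the monic orthogonal polynomials for the weights $e$ and $we$. In the variable $x/\sqrt{-n}$ they are Gegenbauer polynomials of indices $-(n+2)/2$ and $-(n+4)/2$. With $\pi_k=\langle P_k,P_k\rangle$ and $\pi_0=1$, the standard formulas [11] read

$$-\frac{(fP_k')'}{e}=\lambda_kP_k,\qquad \frac{\pi_k}{\pi_{k-1}}=\frac{nk(n+3-k)}{(n+2-2k)(n+4-2k)},$$

$$W_k=P_k+\alpha_kP_{k-2},\qquad \alpha_k=\frac{nk(k-1)}{(n+4-2k)(n+6-2k)}\quad(k\ge2).$$

For $k\ge2$, orthogonality gives

$$\langle W_k,wW_k\rangle=n\langle W_k,w(1+x^2/n)P_{k-2}\rangle=n\alpha_k\pi_{k-2}.$$

Hence $\langle W_k,wW_k\rangle=\omega_k\pi_k$, which also holds for $k=0,1$ by direct evaluation. Moreover, $\alpha_{k+2}^2\pi_k/\pi_{k+2}=\tau_k$.

*Two-unit averages.* We use a classical diagonal expansion [12], whose proof is short. Under either $p$ or $p_q$, and with $r=R_{ij}$,

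$$x_j=rx_i+\sqrt{(1-r^2)(1+x_i^2/n)}\;\xi,$$

where $\xi$ is symmetric and independent of $x_i$. Conditional averaging is thus a self-adjoint operator that does not raise polynomial degree. Its eigenfunctions are $P_k$ under $p_q$, and $P_k'$, which are orthogonal for $f$, under $p$.

Setting $x_i=\sqrt{-n}$ shows that the eigenvalues are $\rho_k(r)$ and $\rho_k'(r)/\rho_k'(1)$. The differential equation gives $\rho_k'(1)=\lambda_k$ and $E[P_k'^2]=\lambda_k\pi_k$. Therefore

$$E_q[P_k(x_i)P_l(x_j)]=\rho_k(r)\pi_k\delta_{kl},\qquad E[P_k'(x_i)P_l'(x_j)]=\rho_k'(r)\pi_k\delta_{kl}.\tag{A1}$$

*Tridiagonal form.* For $\phi=\sum_kt_kW_k$, Eqs. (9) and (A1) give

$$Q(\phi)=\sum_k\pi_k\left[F_k(t_k+\alpha_{k+2}t_{k+2})^2+c\,\omega_kt_k^2\right].\tag{A2}$$

The only nonzero matrix elements are $Q(W_k)=\pi_ka_k$ and those between $W_k$ and $W_{k+2}$, with

$$Q(W_k,W_{k+2})^2=\pi_k\pi_{k+2}\tau_kF_k^2.$$

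Since $F_1=0$, $W_1$ is decoupled from $W_3$. Also $X(W_k)=0$ for $k\ne3$, while

$$\frac{X(W_3)^2}{\pi_3}=n^2\tau_1=\frac{6(n-4)}{n+1}.$$

The GFI matrix therefore consists of two tridiagonal chains, $(\mu_q,t_2,t_4,\dots)$ and $(\sigma_q^2,s,t_3,t_5,\dots)$.

Eliminate the coefficients successively, starting from degree $K$. This shows that the truncation of Eq. (14) is the minimum of $Q(W_k+\sum_{k<j\le K}t_jW_j)/\pi_k$. These minima decrease with $K$ and are bounded away from zero by uniform positivity. Density of polynomials identifies the limit with the infimum in $\mathcal H$. This proves Eqs. (14) and (15). The left side of Eq. (20) uses $\rho_3(s)=s[(n-2)s^2+3]/(n+1)$.

*General correlations.* For general $\mathsf R$, Eqs. (6) and (A1) give Eq. (A2) with vectors $\mathbf t_k$ and the matrices (23). Equation (8) becomes $\mathbf d^T(\mathbf t_1+\alpha_3\mathbf t_3)$. We eliminate $\mathbf t_5,\mathbf t_7,\dots$ as before and rescale $\mathbf t_3$ by $\sqrt{\pi_3}$. With $c\,\omega_1=2\nu_q$, this gives Eq. (24).

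*Upper bound on $\delta$.* For equal correlations let $\psi=\mathbf x^T\dot{\mathsf R}\mathsf C\mathbf x$. Quadratic forms of this kind were used in the Gaussian case in Ref. [8]. We have $E[\partial_i\psi\,|\,x_i]=2\dot R_{ii}x_i=0$, so $\psi$ is orthogonal to the score of every change of responses. The second and fourth moments of Eq. (2) give

$$E[\psi S_{V_s}]=\frac{n}{n-2}\,\frac{N(N-1)}{v},\qquad E[\psi^2]=\frac{2N(N-1)n^2}{(n-2)(n-4)}.$$

By the Cauchy–Schwarz inequality,

$$\frac{1-\delta}{h_{ss}}=q\inf_{\boldsymbol\phi}E[(S_{V_s}-S_\phi)^2]\ge q\,\frac{E[\psi S_{V_s}]^2}{E[\psi^2]}=\frac{q(n-4)}{(n-2)\,h_{ss}}.$$

This is the right side of Eq. (20). It is smaller than $1-q$ because $n<0$.

### 3. The case $q>1$

*Hermite expansion.* We use the superstatistical representation [13], $\mathbf x=\mathbf z/\sqrt\beta$. Here $\mathbf z$ is Gaussian with covariance $\mathsf R$, and $n\beta$ is an independent $\chi^2_n$ variable. An escort average is obtained by inserting a factor $\beta$.

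Expand an odd $\phi(z/\sqrt\beta)$ in orthonormal Hermite polynomials of $z$, with coefficients $b_j(\beta)$. Put $A_j=E[\beta b_j^2]\ge0$. Mehler's formula gives

$$E_q[\phi(x_1)\phi(x_2)]=\sum_jA_js^j,\qquad E[\phi'(x_1)\phi'(x_2)]=\sum_jjA_js^{j-1}.$$

At $s=1$ the same sums give $\langle\phi,\phi\rangle$ and $E[\phi'^2]$. Equation (9) becomes

$$Q(\phi)=\sum_{l\ge1}2l\gamma_lA_{2l+1}+c\langle\phi,w\phi\rangle.\tag{A3}$$

Hence $Q_{\Gamma_-}\le Q\le Q_{\Gamma_+}$, where

$$Q_\Gamma(\phi)=\Gamma\big(E[\phi'^2]-\langle\phi,\phi\rangle\big)+c\langle\phi,w\phi\rangle.$$

The inequalities $(1-s^{2l})/l\ge(1-s^2)s^{2l-2}$ and $v\le N(1-s^2)/2$ imply

$$\gamma_l\ge q+(N-1)s^{2l}\left(\frac1N-\epsilon\right).$$

Since $\epsilon<2/N$, it follows that

$$\Gamma_-\ge\min(q,\Gamma_1)>0,\qquad \Gamma_-\ge1-s^2.\tag{A4}$$

*Diagonalization of $Q_\Gamma$.* Write $\phi=xu(B)$ with $B=x^2/(n+x^2)$. The weight $x^2we$ has total mass $m=n/(n+3)$. After normalization it gives $B$ a beta distribution with parameters $a=3/2$ and $b=(n+2)/2$, whose average we denote by $E_B$. Using Eq. (3), we find

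$$E[\phi'^2]-\langle\phi,\phi\rangle=\frac{4m}{n+1}E_B[B(1-B)u'^2],$$

$$\langle\phi,w\phi\rangle=mE_B[u^2],\qquad X(\phi)=2mE_B[Bu'],$$

where $u'=du/dB$.

The orthonormal Jacobi polynomials $J_j(B)$ diagonalize both quadratic forms, with

$$E_B[B(1-B)J_j'^2]=j(j+a+b-1).$$

For $j\ge1$, an integration by parts gives $E_B[BJ_j']=(b-1)E_B[J_j/(1-B)]$. Rodrigues' formula then yields

$$E_B[BJ_j']^2=(a+b-1)(a+b-1+2j)\,\frac{j!\,(a)_j}{(b)_j\,(a+b-1)_j}.$$

The Cauchy–Schwarz inequality and $E_B[B/(1-B)]=3/n$ give

$$X(\phi)^2\le\frac{3(n+1)}{n+3}\big(E[\phi'^2]-\langle\phi,\phi\rangle\big),\tag{A5}$$

with equality for $u=-\ln(1-B)$. In particular, $X$ is continuous in the norm $Q_\Gamma^{1/2}$.

Every polynomial $u$ gives $\phi\in\mathcal H$. Conversely, every smooth compactly supported odd $\phi$ gives a smooth $u$, whose Jacobi series converges in that norm. Thus

$$\sup_\phi\frac{X(\phi)^2}{Q_\Gamma(\phi)}=\sum_{j\ge1}\frac{X(xJ_j)^2}{Q_\Gamma(xJ_j)}.$$

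Multiplied by $\epsilon^2(N-1)/2$, this sum is Eq. (17). This proves Eq. (18).

*The limit $s\to1$.* For $0\le s<1$, the $\gamma_l$ lie between two positive constants independent of $l$ and $s$. Each $\gamma_l$ tends to $\Gamma_1$ as $s\to1$. By Eq. (A3),

$$|Q(\phi,\psi)-Q_{\Gamma_1}(\phi,\psi)|^2\le\frac{Q_{\Gamma_1}(\psi)}{\Gamma_1}\sum_l2l(\gamma_l-\Gamma_1)^2A_{2l+1}(\phi).$$

The sum tends to zero by dominated convergence. In the Hilbert space with norm $Q_{\Gamma_1}^{1/2}$, the operators representing $Q$ are therefore uniformly bounded, uniformly positive and strongly convergent to the identity. Their inverses also converge strongly, which proves Eq. (19).

*The sharp constant.* Equations (11) and (A5) give

$$\delta\le\frac{3\epsilon^2(N-1)(n+1)\,s^2}{2(n+3)\,\Gamma_-}.\tag{A6}$$

With $\epsilon<2/N$ and $\Gamma_-\ge1-s^2$, this gives $\delta\le6s^2/[N(1-s^2)]$. For the uniform bound there are two cases.

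If $\epsilon\le1/N$, then $\Gamma_-\ge q>1$. Equation (A6) gives

$$\delta<\frac{3(N-1)}{2N(N+1)}<\frac{2(N-1)}{3N},$$

where we used $\epsilon^2/q\le1/[N(N+1)]$.

If $\epsilon>1/N$, then $\Gamma_-\ge\Gamma_1$. We use

$$(n+N)[3N+(2N-1)n]\ge N^2(3+2n),\qquad (3+2n)(n+3)>9(n+1),$$

and obtain

$$\delta\le\frac{6N(N-1)(n+1)}{(n+3)(n+N)[3N+(2N-1)n]}<\frac{2(N-1)}{3N}.$$

In both cases $1/(1-\delta)<3N/(N+2)$.

For sharpness take $\phi=x\ln(1+x^2/n)$, which belongs to $\mathcal H$ and gives equality in Eq. (A5). For this function,

$$E[\phi'^2]-\langle\phi,\phi\rangle=\frac{12}{(n+1)(n+3)},\qquad c\langle\phi,w\phi\rangle=\epsilon n\,E_B[\ln^2(1-B)].$$

As $n\to0$, these tend to 4 and 0, and $X(\phi)^2\to4$. At the same time $\epsilon\to2/N$ and $\Gamma_1\to3/N$. Therefore

$$\liminf_{n\to0}\Delta(\Gamma_1)\ge\frac{(2/N)^2(N-1)}{2\,(3/N)}=\frac{2(N-1)}{3N}.$$

By Eq. (19), the constant $3N/(N+2)$ in Eq. (22) cannot be lowered.

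## References

[1] H. Hasegawa, *Generalized Fisher information matrix in nonextensive systems with spatial correlation*, arXiv:0902.1787.

[2] A. F. S. Mitchell, Ann. Inst. Statist. Math. **41**, 289 (1989).

[3] O. Besson and Y. I. Abramovich, *On the Fisher information matrix for multivariate elliptically contoured distributions*, arXiv:1306.6415.

[4] S. Fortunati, J.-P. Delmas and E. Ollila, *Nuisance parameters and elliptically symmetric distributions: a geometric approach to parametric and semiparametric efficiency*, arXiv:2506.23213.

[5] J.-P. Delmas, H. Abeida and S. Fortunati, *On the parametric and semiparametric Fisher information matrix for non-zero mean stationary spherical invariant random processes*, arXiv:2609.20469.

[6] P. J. Bickel, C. A. J. Klaassen, Y. Ritov and J. A. Wellner, *Efficient and Adaptive Estimation for Semiparametric Models* (Johns Hopkins University Press, 1993).

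[7] C. A. J. Klaassen and J. A. Wellner, Bernoulli **3**, 55 (1997).

[8] P. D. Hoff, X. Niu and J. A. Wellner, Bernoulli **20**, 604 (2014).

[9] J. Segers, R. van den Akker and B. J. M. Werker, Ann. Statist. **42**, 1911 (2014).

[10] X. Chen, Y. Fan and V. Tsyrennikov, J. Amer. Statist. Assoc. **101**, 1228 (2006).

[11] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Chap. IV.

[12] J. A. McFadden, SIAM J. Appl. Math. **14**, 1433 (1966).

[13] C. Beck, Phys. Rev. Lett. **87**, 180601 (2001).
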